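\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\ttp}{A\otimes_{\tau}B}
\newcommand{\bu}{\bullet}
\newcommand{\wh}{\widehat}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{abstract}
We give a short proof, by change of rings, that suitable projective
resolutions over two algebras combine into a projective resolution over a
twisted tensor product. For left modules, this yields the theorem of Shepler
and Witherspoon without its hypothesis on embeddings into free modules.
Their theorem for bimodules is false as printed, as we show using an algebra
of dimension four. It is true when the embeddings split compatibly with the
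twisting map, and we prove it under a weaker condition, imposed on just one
of the two resolutions.
\end{abstract}

\title[Twisted product resolutions]
{Twisted product resolutions by change of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An algebra that factors, as a vector space, into the tensor product of two
subalgebras $A$ and $B$ is a {\em twisted tensor product} $R=\ttp$ in the
sense of \v{C}ap, Schichl, and Van\v{z}ura~\cite{CSV}. Ore extensions, skew
group algebras, and smash products all have this form. To compute the
(co)homology of $R$, one would like to assemble a projective resolution over
$R$ from resolutions over $A$ and over $B$.

Gopalakrishnan and Sridharan~\cite{GS} did so for Ore extensions, and Bergh
and Oppermann~\cite{BO} for twisting by a bicharacter. Shepler and
Witherspoon~\cite{SW} treated arbitrary bijective twisting maps. Their main
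result~\cite[Theorem~3.10]{SW} states that the tensor product of two
projective bimodule resolutions compatible with $\tau$ is a projective
$R$-bimodule resolution, provided the terms of both resolutions embed
compatibly into free bimodules. They also give a version for left
modules~\cite[Theorem~5.12]{SW}. Exactness is formal, and the substance of
these statements is projectivity. Later accounts, by the same
authors~\cite[Section~2]{SW2} and by Wang and
Witherspoon~\cite[Theorem~2.2]{WW}, take projectivity of the terms as a
hypothesis and refer to~\cite{SW}.

{\em The bimodule theorem is false as printed, so we do not prove it in that
form.} The argument in~\cite[Lemma~3.9]{SW} embeds each term of the product
complex into a free $R$-bimodule, but does not show that it is a direct
summand. That step is valid if the given embeddings have left inverses that
are also compatible with $\tau$. Without this requirement the conclusion
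fails, even for embeddings that split as bimodule maps
(Theorem~\ref{thm:counter}). Our first counterexample rests on an algebra
that L\'opez Pe\~na and Navarro~\cite{LN} used to disprove a bound on
Hochschild dimension stated in~\cite{GG}. What we add is a choice of
resolutions satisfying the hypotheses of~\cite{SW}.

We prove the bimodule theorem with compatible splittings, and we need them
for only one of the two resolutions (Theorem~\ref{thm:bimod}). We prove the
left module theorem in full, with no embedding hypothesis
(Theorem~\ref{thm:left}). The method is to write each term as a tensor
product over a ring. For a suitable $(R,B)$-bimodule $L$ that is free over
$R$, associativity of tensor products gives
$$
  P\ot Q\ \cong\ L\ot_B Q\ot_B R\, .
$$
The twisting map of $Q$ does not appear on the right side, so we may treat
$Q$ as an ordinary summand of a free bimodule. This replaces both the
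embedding of $Q$ and the computation with the twisted action that is needed
for free bimodules in~\cite{SW}. Trading a twisting map for an extra module
structure is a familiar idea from Beck's theory of distributive
laws~\cite{Beck}. For left modules over Ore extensions, the terms are already
recognized as induced modules in the proof of~\cite[Theorem~6.6]{SW},
following~\cite{GS}.

Section~\ref{sec:prelim} recalls the definitions and restates compatibility
in terms of $R$-modules. We prove the bimodule theorem in
Section~\ref{sec:bimod}, give the counterexamples in
Section~\ref{sec:counter}, and treat left modules in Section~\ref{sec:left}.
No result of~\cite{SW} is used in the proofs.

Throughout, $k$ is any field, algebras are associative $k$-algebras with
identity, and $\ot$ means $\ot_k$. A bimodule over an algebra $A$ is called
projective or free if it is so over $A^e=A\ot A^{op}$.

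\section{Twisted tensor products and compatible modules}\label{sec:prelim}

Let $A$ and $B$ be algebras with multiplication maps $m_A$ and $m_B$.

\subsection*{Twisting maps}
A {\em twisting map} is a linear bijection $\tau:B\ot A\to A\ot B$ with
$\tau(1\ot a)=a\ot1$ and $\tau(b\ot 1)=1\ot b$ such that
\begin{equation}\label{eqn:tau}
\begin{aligned}
 \tau(m_B\ot 1)&=(1\ot m_B)(\tau\ot 1)(1\ot\tau)\, ,\\
 \tau(1\ot m_A)&=(m_A\ot 1)(1\ot\tau)(\tau\ot 1)\, .
\end{aligned}
\end{equation}
The algebra $R=\ttp$ is the space $A\ot B$ with product
$(m_A\ot m_B)(1\ot\tau\ot1)$. It contains $A$ and $B$ as subalgebras, and
multiplication gives bijections $A\ot B\to R\leftarrow B\ot A$. Conversely,
two subalgebras with this property determine a twisting map, namely the
composite bijection $B\ot A\to A\ot B$ (see~\cite{CSV}). For $A$-modules $M$
and $B$-modules $N$, on the appropriate sides, we may therefore identify
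\begin{equation}\label{eqn:ind}
\begin{aligned}
 R\ot_AM&=B\ot M\, ,&\qquad M\ot_AR&=M\ot B\, ,\\
 R\ot_BN&=A\ot N\, ,& N\ot_BR&=N\ot A\, .
\end{aligned}
\end{equation}

\subsection*{Compatibility}
The following notions are those of~\cite{SW}, with the conditions on left and
right actions listed separately.

\begin{definition}
A left $A$-module $M$, with action $\lambda:A\ot M\to M$, is {\em compatible}
with $\tau$ if it is equipped with a linear bijection
$\tau_M:B\ot M\to M\ot B$ satisfying
\begin{align}
 \tau_M(m_B\ot1)&=(1\ot m_B)(\tau_M\ot1)(1\ot\tau_M)\, ,\label{eqn:c1}\\
 \tau_M(1\ot\lambda)&=(\lambda\ot1)(1\ot\tau_M)(\tau\ot1)\, .\label{eqn:c2}
\end{align}
For an $A$-bimodule, with right action $\rho:M\ot A\to M$, we also require
\begin{equation}\label{eqn:c3}
 \tau_M(1\ot\rho)=(\rho\ot1)(1\ot\tau)(\tau_M\ot1)\, .
\end{equation}
A homomorphism $f:M\to M'$ is {\em compatible} if
$\tau_{M'}(1\ot f)=(f\ot1)\tau_M$. A resolution is {\em compatible} if its
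terms, differentials, and augmentation are.
\end{definition}

We call a subspace $V\subseteq M$ {\em stable} if $\tau_M(B\ot V)=V\ot B$.
Since the maps $\tau_M$ are bijective, the kernel of a compatible
homomorphism is stable. A stable subbimodule and the quotient by it are again
compatible.

The same terms apply to a $B$-bimodule $N$ after exchanging $A$ with $B$ and
$\tau$ with $\tau^{-1}$, which leaves the algebra $R$ unchanged. We write
$\tau_N:N\ot A\to A\ot N$ for the inverse of its structure map.

\subsection*{Change of rings}
Compatibility identifies the modules induced from $M$ on the left and on the
right, and so places both actions on one space.

\begin{lemma}\label{lem:hat}
Let $M$ be a compatible left $A$-module, and set $\wh M=M\ot B$.
\begin{itemize}
\item[(i)] The $(A,B)$-bimodule structure of $\wh M$ extends to an
$(R,B)$-bimodule structure with $b\cdot(m\ot b')=\tau_M(b\ot m)\,b'$, and
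$\tau_M:R\ot_AM\to\wh M$ is an isomorphism of left $R$-modules.
\item[(ii)] If $M$ is a compatible bimodule, then $\wh M$ is an $R$-bimodule
containing $M=M\ot 1$ as an $A$-subbimodule, and both action maps
$$
  R\ot_AM\longrightarrow\wh M\longleftarrow M\ot_AR
$$
are bijective.
\end{itemize}
In each case, a compatible homomorphism $f$ extends to a bimodule
homomorphism $\wh f=f\ot1$.
\end{lemma}

\begin{proof}
(i) Transport the left action of $R$ on $R\ot_AM=B\ot M$ to $\wh M$ along
$\tau_M$. The linear maps sending $a\ot b\ot m$ to $\tau_M(ab\ot_Am)$ and to
$a\,\tau_M(b\ot m)$ are equal, since composing them with the bijection
$\tau\ot1$ gives the two sides of~\eqref{eqn:c2}. So the transported action
extends the given action of $A$. Equation~\eqref{eqn:c1} says that the
transported action of $B$ agrees with the stated formula on the image of
$\tau_M$, which is all of $\wh M$. Thus the left actions of $A$ and of $B$
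commute with the right action of $B$.

(ii) Now $\wh M=M\ot_AR$ is a right $R$-module, and~\eqref{eqn:c3} says that
$\tau_M$ is right $A$-linear. Hence the left action of $R$ commutes with the
right action of $A$, as well as with that of $B$. The two action maps are
$\tau_M$ and the identity.

Finally, $f\ot 1$ respects the right action, and it corresponds to the left
$R$-linear map $1\ot_Af$ under $\tau_M$ and $\tau_{M'}$.
\end{proof}

Note that $V\subseteq M$ is stable exactly when $BV=VB$ in $\wh M$.

By symmetry, a compatible $B$-bimodule $N$ lies in an $R$-bimodule $\wh N$
with bijective action maps $R\ot_BN\to\wh N\leftarrow N\ot_BR$. For a
compatible $A$-bimodule $M$, we obtain an $R$-bimodule
\begin{equation}\label{eqn:product}
  \wh M\ot_R\wh N\ =\ M\ot_AR\ot_BN\ =\ M\ot N\, .
\end{equation}
To evaluate $ab\,(m\ot n)\,a'b'$ here, we move $b$ past $m$ by $\tau_M$, move
$a'$ past $n$ by $\tau_N$, reorder the resulting middle factors by $\tau$,
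and let $A$ act on $M$ and $B$ on $N$. This is the bimodule structure on
$M\ot N$ defined in~\cite[(2.13)]{SW}. For compatible homomorphisms $f$ and
$g$, the map $f\ot g=\wh f\ot_R\wh g$ is a homomorphism of $R$-bimodules.

\section{Resolutions of bimodules}\label{sec:bimod}

Let $M$ be a compatible $A$-bimodule and $N$ a compatible $B$-bimodule, with
compatible projective bimodule resolutions $P_\bu\to M$ and $Q_\bu\to N$.
Their {\em twisted product complex} is
$$
  X_n=\bigoplus_{i+j=n}P_i\ot Q_j\, ,\qquad
  d(p\ot q)=dp\ot q+(-1)^i\,p\ot dq\quad\text{for } p\in P_i\, .
$$

\subsection*{Free bimodules}
The {\em standard free} $A$-bimodules are the direct sums of copies of
$A\ot A$, each copy compatible via $(1\ot\tau)(\tau\ot1)$, and likewise for
$B$. The assertion of~\cite[Theorem~3.10]{SW} is that $X_\bu$ is a projective
resolution of $M\ot N$ under the following hypothesis
(see~\cite[Definition~3.6]{SW}):
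\begin{itemize}
\item[(E)] Each $P_i$ and each $Q_j$ has a compatible injective homomorphism
into a standard free bimodule.
\end{itemize}
We ask for summands in place of subbimodules, but we allow more free
bimodules.

\begin{definition}
A compatible $A$-bimodule $F$ is {\em $\tau$-free} if the action map
$A\ot V\ot A\to F$ is bijective for some stable subspace $V$. A compatible
$A$-bimodule $P$ is {\em $\tau$-projective} if there are compatible
homomorphisms $P\to F\to P$ whose composite is the identity, with $F$
$\tau$-free. We use the same terms for $B$-bimodules.
\end{definition}

A standard free bimodule is $\tau$-free: take for $V$ the span of the
generators $1\ot 1$.

\begin{lemma}\label{lem:proj}
Let $P$ be a projective $A$-bimodule and $Q$ a projective $B$-bimodule, both
compatible. If one of them is $\tau$-projective, then $P\ot Q$ is a
projective $R$-bimodule.
\end{lemma}

\begin{proof}
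Suppose $P$ is $\tau$-projective. Compatible maps $P\to F\to P$ as in the
definition make $P\ot Q$ a summand of $F\ot Q$, so we may assume
$P=A\ot V\ot A$ with $BV=VB$ in $\wh P$. Then $L=RV$ is an
$(R,B)$-subbimodule of $\wh P$. Since $\wh P\cong R\ot_AP=R\ot V\ot A$ by the
action map, $L\cong R\ot V$ is a free left $R$-module, and the action map
$L\ot_BR=L\ot A\to\wh P$ is an isomorphism of $R$-bimodules. Hence, as
$R$-bimodules,
$$
  P\ot Q\ =\ \wh P\ot_R\wh Q\ \cong\ L\ot_B\wh Q\ \cong\ L\ot_BQ\ot_BR\, .
$$
The functor $L\ot_B-\ot_BR$ is defined on all $B$-bimodules and preserves
direct sums. It takes $B\ot B$ to the free $R$-bimodule
$L\ot R\cong R\ot V\ot R$, so it takes projectives to projectives.

The other case is the mirror image. For $Q=B\ot W\ot B$ with $W$ stable,
$L'=WR\cong W\ot R$ is an $(A,R)$-subbimodule of $\wh Q$ with
$\wh Q\cong R\ot_AL'$, and $P\ot Q\cong R\ot_AP\ot_AL'$ is projective for the
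same reason.
\end{proof}

\begin{thm}\label{thm:bimod}
Let $\tau:B\ot A\to A\ot B$ be a twisting map. Let $M$ be a compatible
$A$-bimodule and $N$ a compatible $B$-bimodule, with compatible projective
bimodule resolutions $P_\bu$ and $Q_\bu$. If one of these resolutions
consists of $\tau$-projective bimodules, then
$$
  \cdots\to X_2\to X_1\to X_0\to M\ot N\to0
$$
is a projective resolution of $M\ot N$ as a bimodule over $\ttp$. In
particular, this holds under {\rm(E)} if the embeddings chosen for one of the
resolutions have compatible left inverses.
\end{thm}

\begin{proof}
The differentials and augmentation are $R$-bimodule homomorphisms, being sums
of tensor products of compatible homomorphisms. As maps of complexes of
vector spaces, $P_\bu\to M$ and $Q_\bu\to N$ are homotopy equivalences. So is
their tensor product, which gives exactness. The terms are projective by
Lemma~\ref{lem:proj}.
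\end{proof}

\subsection*{Examples: Bar, Koszul, and graded resolutions}
Iterating $\tau$ gives bijections $B\ot A^{\ot n}\to A^{\ot n}\ot B$.
By~\eqref{eqn:tau}, they commute with multiplication in $B$ and with
multiplication of adjacent factors of $A$. Thus the bar resolution of $A$ is
compatible. Its terms are $\tau$-free, as $k1$ is stable in $A$ and so
$1\ot A^{\ot n}\ot1$ is stable in $A^{\ot(n+2)}$. The same holds for the
reduced bar resolution, which is the quotient by the stable subcomplex
spanned by tensors with an inner factor equal to $1$.

Suppose $A$ is Koszul, $B$ is graded, and $\tau$ is strongly graded, that is,
$\tau(B_j\ot A_i)=A_i\ot B_j$ for all $i,j$. The Koszul resolution is the
subcomplex of the bar resolution with terms $A\ot K_n\ot A$, where $K_n$
consists of the elements of $A_1^{\ot n}$ killed by every multiplication of
adjacent factors. As an intersection of stable subspaces, $K_n$ is stable, so
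these terms are $\tau$-free too.

Each of these resolutions may therefore be paired with any compatible
projective resolution over $B$. This recovers all cases
of~\cite[Corollary~3.12]{SW}. For connected algebras, the graded form of
compatibility in~\cite[Definition~2.17]{SW} also suffices by itself:

\begin{cor}
Let $M$, $N$, $P_\bu$, and $Q_\bu$ be as at the start of this section.
Suppose $A$ is $\N$-graded with $A_0=k$, and each $P_i$ is an $\N$-graded
bimodule whose homogeneous components are stable. Then $X_\bu$ is a
projective $R$-bimodule resolution of $M\ot N$.
\end{cor}

\begin{proof}
Only projectivity needs a new argument. An $\N$-graded projective module over
the connected algebra $A^e$ is graded free, so $P_i=A\ot V\ot A$ for a graded
subspace $V$. The subbimodules
$F_l=A\,(P_i)_{\le l}\,A=A\ot V_{\le l}\ot A$ are stable, because
$(P_i)_{\le l}$ is stable and $BA=AB$. Each quotient $F_l/F_{l-1}$ is
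$\tau$-free on the image of $(P_i)_l$. By Lemma~\ref{lem:proj}, the
exhaustive filtration $F_l\ot Q_j$ of $P_i\ot Q_j$ has projective quotients,
and so $P_i\ot Q_j$ is isomorphic to their direct sum.
\end{proof}

\section{Embeddings without compatible splittings}\label{sec:counter}

We now show that (E) alone does not give projectivity. Let
$\Omega_A\subseteq A\ot A$ and $\Omega_B\subseteq B\ot B$ be the kernels of
multiplication, and consider the exact sequences
\begin{equation}\label{eqn:short}
  0\to\Omega_A\to A\ot A\to A\to0\, ,\qquad
  0\to\Omega_B\to B\ot B\to B\to0\, .
\end{equation}

\begin{lemma}\label{lem:short}
Suppose $\Omega_A$ and $\Omega_B$ are projective bimodules. For every
twisting map $\tau$, the sequences~\eqref{eqn:short} are compatible
projective resolutions of $A$ and $B$ satisfying {\rm(E)}. If their twisted
product complex consists of projective bimodules, then every left $R$-module
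has projective dimension at most $2$.
\end{lemma}

\begin{proof}
By~\eqref{eqn:tau}, the bimodule $A$ is compatible via $\tau$, and $m_A$ is a
compatible homomorphism from the standard free bimodule $A\ot A$ to $A$. Its
kernel $\Omega_A$ is therefore stable, and is compatible by restriction. The
inclusion of $\Omega_A$ and the identity map of $A\ot A$ are embeddings as
in~(E). The same applies to $B$.

The twisted product complex is a resolution
$0\to X_2\to X_1\to X_0\to R\to0$. If each $X_n$ is a projective bimodule,
this sequence splits as a sequence of right $R$-modules. Applying $-\ot_RS$
then gives a projective resolution of length at most $2$ of any left
module~$S$.
\end{proof}

\begin{lemma}\label{lem:infinite}
Let $u$ be a nonzero element of an algebra $R$ whose left annihilator is
$Ru$. If $Ru$ contains no nonzero idempotent, then the left module $Ru$ has
infinite projective dimension.
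\end{lemma}

\begin{proof}
Right multiplication by $u$ gives an exact sequence
$0\to Ru\to R\to Ru\to0$. It does not split, since a summand of $R$ is
generated by an idempotent. So $Ru$ is not projective and is its own syzygy.
\end{proof}

We claim no originality for the two algebras used next. The first is that
of~\cite[Proposition~4.1]{LN}, and we recall the second from the work of
Conner and Goetz~\cite{CG} on nonquadratic twisted tensor products.

\begin{thm}\label{thm:counter}
Over every field, in each of the following cases, there is a twisting map for
which the sequences~\eqref{eqn:short} are compatible projective resolutions
satisfying {\rm(E)}, but their twisted product complex is not a projective
resolution.
\begin{itemize}
\item[(i)] $A\cong B\cong k\times k$. Here all the embeddings split as
bimodule maps.
\item[(ii)] $A=k[x]$ and $B=k[y]$. Here both resolutions are free.
\end{itemize}
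\end{thm}

\begin{proof}
In (i), $A^e$ is semisimple, so $\Omega_A$ is a summand of $A\ot A$. In (ii),
$\Omega_A$ is freely generated by $x\ot1-1\ot x$. The same holds for $B$. By
the two lemmas, it remains to find a twisted tensor product $R$ of $A$ and
$B$ with an element $u$ as in Lemma~\ref{lem:infinite}.

(i) Inside the $2\times2$ matrices over $k[t]/(t^2)$, set
$$
 R=\left\{\begin{pmatrix}\alpha&\beta t\\ \gamma t&\delta\end{pmatrix}:
   \alpha,\beta,\gamma,\delta\in k\right\},\qquad
 e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
 f=\begin{pmatrix}1&t\\t&0\end{pmatrix}.
$$
Then $e$ and $f$ are idempotents, so the subalgebras $A=k1+ke$ and $B=k1+kf$
are isomorphic to $k\times k$. We have
$$
 ef=\begin{pmatrix}1&t\\0&0\end{pmatrix},\qquad
 fe=\begin{pmatrix}1&0\\t&0\end{pmatrix}=e+f-ef\, .
$$
Both $\{1,e,f,ef\}$ and $\{1,e,f,fe\}$ are bases of $R$. Hence $R=\ttp$ for a
bijective twisting map, given by $\tau(f\ot e)=e\ot1+1\ot f-e\ot f$. For
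$u=f-e$,
$$
 \begin{pmatrix}\alpha&\beta t\\ \gamma t&\delta\end{pmatrix}u
 =\begin{pmatrix}0&\alpha t\\ \delta t&0\end{pmatrix}.
$$
Thus $Ru$ and the left annihilator of $u$ both consist of the matrices in $R$
with zero diagonal. These have square zero, so the only idempotent among them
is $0$.

(ii) Let $R$ be the Clifford algebra over the polynomial ring $C=k[s,t]$ with
generators $x,y$ and relations
$$
  x^2=s\, ,\qquad y^2=t\, ,\qquad xy+yx=s+t\, .
$$
As for any binary quadratic form, $R$ has $C$-bases $\{1,x,y,xy\}$ and
$\{1,x,y,yx\}$. So the monomials $x^iy^j$ form a $k$-basis, as do the
monomials $y^jx^i$, and $R=k[x]\ot_\tau k[y]$ for a bijective twisting map.
The element $u=y-x$ has square zero, and $\{1,x,u,xu\}$ is a $C$-basis of
$R$. Hence $Ru$ and the left annihilator of $u$ both equal $Cu\oplus Cxu$.
Grade $R$ with $x$ and $y$ in degree $1$. Then $Ru$ lies in positive degrees,
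so it contains no nonzero idempotent.
\end{proof}

In case (ii), the sequences~\eqref{eqn:short} are the Koszul resolutions and
$\tau$ preserves total degree. So ``strongly graded'' cannot be weakened to
``graded'' in the Koszul example of Section~\ref{sec:bimod}.

\section{Resolutions of left modules}\label{sec:left}

For a compatible left $A$-module $M$ and any left $B$-module $N$,
Lemma~\ref{lem:hat}(i) makes
$$
  M\ot N=\wh M\ot_BN
$$
a left $R$-module. The action applies $1\ot\tau_M\ot1$ to
$A\ot B\ot M\ot N$ and then the two given actions, as
in~\cite[(5.4)]{SW}. In this setting no condition beyond compatibility is
needed.

\begin{thm}\label{thm:left}
Let $\tau:B\ot A\to A\ot B$ be a twisting map. Let $P_\bu$ be a compatible
projective resolution of a compatible left $A$-module $M$, and let $Q_\bu$ be
any projective resolution of a left $B$-module $N$. Then the total complex of
$P_\bu\ot Q_\bu$ is a projective resolution of $M\ot N$ as a left module over
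$\ttp$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:hat}, the total complex of
$P_\bu\ot Q_\bu=\wh P_\bu\ot_BQ_\bu$, augmented by $\wh M\ot_BN$, is a
complex of $R$-modules. It is exact as in the proof of
Theorem~\ref{thm:bimod}. Each $\wh P_i\cong R\ot_AP_i$ is a projective left
$R$-module. Since $Q_j$ is a summand of a free $B$-module, $\wh P_i\ot_BQ_j$
is a summand of a direct sum of copies of $\wh P_i$, and so is projective.
\end{proof}

\begin{remark}
Neither Lemma~\ref{lem:hat} nor this proof of projectivity uses that $k$ is a
field. Thus the hypothesis in~\cite[Theorem~2.2]{WW} that the terms of the
product complex be projective holds automatically.
\end{remark}

\begin{remark}
A projective bimodule is projective on each side. By Theorem~\ref{thm:left}
and its mirror image, the complex $X_\bu$ of Section~\ref{sec:bimod} is
therefore always a resolution of $M\ot N$ by $R$-bimodules that are
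projective as left modules and as right modules. Only projectivity over $R^e$
can fail.
\end{remark}

\end{document}
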